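\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}[thm]{Assumption}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mcD}{\mathcal D}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{A Poisson Bracket Criterion for the Value of Zero-Sum Games between Two Singular Controllers}
\author{Claude}
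\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the zero-sum game in which two players push a possibly degenerate diffusion in $\R^d$ with singular controls. Each player pays a proportional cost that depends on the state and on the direction of the push. There are no fixed costs, and neither player is assumed to be cheaper than the other.

Whether the game has a value is decided by the Poisson bracket of the two dual cost norms, restricted to the set where both gradient constraints bind. If the bracket is negative at one point of this set then, whatever the diffusion, there are payoffs for which the game has no value. If it is non-negative, and a non-trapping condition holds, then the value exists for all admissible payoffs. It is the unique viscosity solution to a variational inequality with two gradient constraints, and it is the limit of the values of bounded-velocity games for any ratio of the players' speeds.

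The non-trapping condition is automatic when the bracket has no zeros on this set, and in the plane when the two constraints cross transversally. It cannot be omitted in general.
\end{abstract}

\section{Introduction}
The subject of this paper is the variational inequality with two gradient constraints
\begin{align}\label{eq:vi}
\begin{cases}
\min\big\{1-G_1(x,Dv),\ \max\{G_2(x,Dv)-1,\ -\partial_t v-\mcL v-f\}\big\}=0 &\text{in }(0,T)\times\R^d,\\
v(T,x)=g(x),
\end{cases}
\end{align}
together with the game of singular control for which it is the formal Isaacs equation. Here
\begin{align*}
\mcL\varphi:=b(t,x)\cdot D\varphi+\tfrac12\mathrm{Tr}\big(\sigma\sigma^\top(t,x)D^2\varphi\big),\qquad
G_i(x,p):=\max\{p\cdot a:\ c_i(x,a)\le1\},
\end{align*}
and the cost $c_i(x,\cdot)$ of player $i$ is a smooth norm, which need not be symmetric.

Suppose first that the players push at rates $\alpha$ and $\beta$. The state then solves
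\begin{align}\label{eq:sde}
X_s=x+\int_t^s\big(b(r,X_r)+\alpha_r-\beta_r\big)dr+\int_t^s\sigma(r,X_r)dW_r,\qquad s\in[t,T],
\end{align}
and the payoff, which Player 1 maximizes and Player 2 minimizes, is
\begin{align}\label{eq:payoff}
J(t,x;\alpha,\beta):=\E\Big[g(X_T)+\int_t^T\big(f(s,X_s)-c_1(X_s,\alpha_s)+c_2(X_s,\beta_s)\big)ds\Big].
\end{align}
Under the restrictions $|\alpha|\le n$ and $|\beta|\le m$ this is a classical game with a value $v^{n,m}$. The lower and upper values of the singular game are
\begin{align}\label{eq:values}
V^-:=\sup_n\inf_m v^{n,m}\ \le\ V^+:=\inf_m\sup_n v^{n,m}.
\end{align}
Indeed, we show that $V^-$ (resp.~$V^+$) is exactly what Player 1 (resp.~2) can guarantee against all singular controls of the opponent, using a strategy whose speed is finite but as large as desired. The question is whether $V^-=V^+$, or whether being the faster player keeps a positive worth in the limit.

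In games of impulse control, equality of the two values is usually obtained by excluding cycles of interventions that have zero net cost. With proportional costs such cycles are unavoidable. If $d\ge2$ and neither of $c_1(x,\cdot)$ and $c_2(x,\cdot)$ dominates the other, then $c_1(x,a)=c_2(x,a)$ for some $a\neq0$. The choice $\alpha=\beta=ka$ then has no effect on the state or on the payoff at $x$, however large $k$ is.

We show that the relevant objects live in phase space. They are the \emph{tie set} and the Poisson bracket,
\begin{align}\label{eq:bracket}
\Sigma:=\{(x,p):G_1(x,p)=G_2(x,p)=1\},\qquad B:=D_pG_1\cdot D_xG_2-D_xG_1\cdot D_pG_2 .
\end{align}
Our main result, Theorem~\ref{thm:main}, states that under a non-trapping condition on $\Sigma$,
\begin{align*}
V^-=V^+\ \text{ for all admissible }(f,g)\qquad\Longleftrightarrow\qquad B\ge0\ \text{ on }\Sigma .
\end{align*}
The criterion does not involve $b$ or $\sigma$. The implication from left to right does not use the non-trapping condition.

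The main step is a comparison principle. For a single convex gradient constraint, one multiplies a solution by a constant close to one to make the constraint strict. In \eqref{eq:vi} the two constraints call for opposite multipliers. We therefore construct a third norm $G$, close to $\max\{G_1,G_2\}$, along whose geodesics $G_1$ does not increase where it dominates and $G_2$ does not decrease where it dominates. The variables are then doubled with the distance function of $G$.\\

\textbf{Related literature} For one controller, \eqref{eq:vi} becomes the gradient constraint problem of \cite{Evans79,SonerShreve89}. State-dependent costs, with jumps charged along the path that they follow, appear in \cite{Zhu92}. Zero-sum games between a singular controller and a stopper were studied in dimension one in \cite{HSZ15} and in several dimensions in \cite{BDI,BDP24}. They have one gradient constraint and one obstacle. Games with two singular controllers have been solved in one-dimensional nonzero-sum models \cite{KwonZhang15,DeAngelisFerrari18}. Zero-sum games with unbounded controls are considered in \cite{QiuYong13,BayraktarYao13}, under growth or structure conditions different from ours. We know of no earlier theorem on the value of \eqref{eq:sde}--\eqref{eq:values} for unordered, state-dependent costs in several dimensions.

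The closest results concern games in which both players use impulses and pay fixed costs \cite{Cosso13,ElAsriMazid20,Perninge24}. In \cite{Cosso13} the costs do not depend on the state and satisfy an inequality that orders the players. In \cite{Perninge24} they may depend on the state but obey a no-free-loop condition. We use two devices that appear in \cite{Perninge24} and, for switching games, in \cite{DHM15}. The first is to truncate each player in turn, which places the two values between a supersolution and a subsolution. The second is to prove comparison by locating a maximum point at which no constraint is active. In those papers the point is found by following a chain of interventions, each with a fixed cost or a change of mode. That argument is not available here.

Poisson brackets are known to govern the commutation of Hamilton--Jacobi semigroups. For two convex Hamiltonians, a bracket that vanishes identically implies commutation \cite{BarlesTourin01}. For one convex and one concave Hamiltonian, which is the situation in a game, it does not \cite{DaviniZavidovique15}. Our condition is an inequality, and it is imposed only on $\Sigma$. Lemma~\ref{lem:escape} is an elementary instance of the construction of time functions for cone fields \cite{FathiSiconolfi12,BernardSuhr18}.\\

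\textbf{Outline} Section~\ref{sec:prel} fixes the notation and assumptions and collects the known facts that we use. The singular game and the main theorem are presented in Section~\ref{sec:game}. Section~\ref{sec:visc} proves that the criterion is sufficient, with the help of the comparison principle in Appendix~\ref{app:comp}. Section~\ref{sec:novalue} proves that it is necessary. Section~\ref{sec:singular} identifies $V^\pm$ with the guarantees against singular controls.

\section{Preliminaries}\label{sec:prel}
\subsection{Notation}
We let $W$ be a $d$-dimensional Brownian motion. In the game started at time $t$, controls are progressively measurable for the augmented filtration $(\mathcal F_s)_{s\ge t}$ generated by $W-W_t$. We also use the following notation.
\begin{itemize}
\item $D$ is the gradient in $x$. The sets $D^+w(x)$ and $D^-w(x)$ are the super- and subdifferential of $w$ at $x$.
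\item A function of $(t,x)$ \emph{vanishes at infinity} if it tends to $0$ as $|x|\to\infty$, uniformly in $t$.
\item For a function $F(x,p)$ we write $\vec F:=(D_pF,-D_xF)$ for its Hamiltonian vector field, and $\{F,F'\}$ for the derivative of $F'$ along $\vec F$. Thus $B=\{G_1,G_2\}=-\{G_2,G_1\}$.
\item A \emph{Finsler norm} is a function $G:\R^d\times\R^d\to[0,\infty)$ that is positively homogeneous of degree one in $p$ and bounded above and below by positive multiples of $|p|$. It is moreover $C^\infty$, with $D_p^2(G^2)$ positive definite, on $\{p\ne0\}$. The dual norm of a Finsler norm is again a Finsler norm.
\item If $G$ is a Finsler norm with dual norm $c$, then $\varrho_G(y,x)$ is the infimum of $\int c(\gamma,\dot\gamma)$ over Lipschitz paths $\gamma$ from $y$ to $x$. We set $\varrho_i:=\varrho_{G_i}$.
\item $\Lip(G)$ is the set of Lipschitz functions $w:\R^d\to\R$ such that $G(x,Dw(x))\le1$ a.e.
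\end{itemize}

\subsection{Assumptions}
The first two assumptions are in force throughout.

\begin{ass}\label{ass:sde}
The coefficients $b:[0,T]\times\R^d\to\R^d$ and $\sigma:[0,T]\times\R^d\to\R^{d\times d}$ are bounded and Lipschitz continuous.
\end{ass}

\begin{ass}\label{ass:cost}
The costs $c_1$ and $c_2$ are Finsler norms, and there is a $\kappa>0$ such that
\begin{align*}
\kappa|a|\le c_i(x,a)\le\kappa^{-1}|a|,\qquad |c_i(x,a)-c_i(x',a)|\le\kappa^{-1}|x-x'||a| .
\end{align*}
\end{ass}

It follows that $\kappa|p|\le G_i(x,p)\le\kappa^{-1}|p|$.

\begin{defn}
The set $\mcD$ of \emph{admissible payoffs} consists of the pairs $(f,g)$ of Lipschitz functions $f:[0,T]\times\R^d\to\R$ and $g:\R^d\to\R$ that vanish at infinity and satisfy $g\in\Lip(G_1)\cap\Lip(G_2)$.
\end{defn}

The condition on $g$ says that neither player gains by a push at the terminal time. The following non-trapping condition is used only where we say so.

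\begin{ass}\label{ass:nt}
There is no bounded Lipschitz curve $z:[0,\infty)\to\Sigma$ such that
\begin{align}\label{eq:inclusion}
\dot z(s)\in\conv\big\{\vec G_1(z(s)),\,-\vec G_2(z(s))\big\}\quad\text{for a.e. }s .
\end{align}
\end{ass}

This allows free loops. It only prevents the players from remaining in a bounded set forever by means of pushes to which both of them are marginally indifferent.

We extend $b$, $\sigma$ and $f$ to negative times by their values at $t=0$. The left end of the time interval is then arbitrary, so it suffices to prove our results for $t>0$.

\subsection{Viscosity solutions}
Viscosity solutions to \eqref{eq:vi}, and to its max-min version
\begin{align}\label{eq:vi2}
\max\big\{G_2(x,Dv)-1,\ \min\{1-G_1(x,Dv),\ -\partial_tv-\mcL v-f\}\big\}=0,\qquad v(T,\cdot)=g,
\end{align}
are understood in the sense of \cite{CIL}. The comparison principle is formulated with a notion that treats the two players alike.

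\begin{defn}\label{def:reduced}
Let $u:(0,T]\times\R^d\to\R$ be bounded and vanish at infinity, with $u(t,\cdot)\in\Lip(G_1)\cap\Lip(G_2)$ for every $t$.
\begin{enumerate}[a)]
\item It is a \emph{reduced subsolution} if it is u.s.c., $u(T,\cdot)\le g$, and $-\partial_t\varphi-\mcL\varphi-f\le0$ at every point with $t<T$ where a smooth $\varphi$ touches $u$ from above and $G_1(x,D\varphi)<1$.
\item It is a \emph{reduced supersolution} if it is l.s.c., $u(T,\cdot)\ge g$, and $-\partial_t\varphi-\mcL\varphi-f\ge0$ at every point with $t<T$ where a smooth $\varphi$ touches $u$ from below and $G_2(x,D\varphi)<1$.
\end{enumerate}
\end{defn}

\begin{rem}\label{rem:slice}
Let $u$ be bounded and u.s.c., let $0<t<T$ and let $p\in D^+u(t,\cdot)(x)$. Then there are smooth functions $\varphi_k$ that touch $u$ from above at points $(t_k,x_k)\to(t,x)$, with $D\varphi_k(t_k,x_k)\to p$. This is seen by adding $k(s-t)^2$ to a strict test function in $x$. The same holds for l.s.c.~functions and $D^-$.
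\end{rem}

\subsection{Some preliminary results}
We first recall standard facts from Finsler geometry and from the theory of convex Hamilton--Jacobi equations; see \cite[Chapters 5 and 6]{BCS} and \cite[Chapter II]{BCD}.

\begin{prop}\label{prop:finsler}
Let $G$ be a Finsler norm.
\begin{enumerate}[i)]
\item For $y\ne x$ and $\ell:=\varrho_G(y,x)$, there is an integral curve $(\gamma,q):[0,\ell]\to\{G=1\}$ of $\vec G$ such that $\gamma$ is a shortest path from $y$ to $x$. The vector $(-q(0),q(\ell))$ belongs to the superdifferential of $\varrho_G$ at $(y,x)$.
\item For each $R>1$ there is an $\eta_0>0$ such that $(\eta,y,\xi)\mapsto\eta^{-1}\varrho_G(y,y+\eta\xi)$ extends to a smooth function on $[0,\eta_0]\times\{|y|\le R\}\times\{1/R\le|\xi|\le R\}$.
\item For a bounded function $w$, each of the following is equivalent to $w\in\Lip(G)$:
\begin{itemize}
\item $w(x)-w(y)\le\varrho_G(y,x)$ for all $x,y$;
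\item $w$ is l.s.c.~and $G(x,p)\le1$ whenever $p\in D^-w(x)$;
\item $w$ is u.s.c.~and $G(x,p)\le1$ whenever $p\in D^+w(x)$.
\end{itemize}
\end{enumerate}
\end{prop}

Part ii) expresses the smoothness of the exponential map in polar coordinates. If $(Y,P)$ is the Hamiltonian flow of $G^2/2$ started at $(y,p)$, then
\[
\frac{Y(\eta)-y}{\eta}=\int_0^1D_p(G^2/2)\big(Y(\eta s),P(\eta s)\big)ds
\]
is smooth up to $\eta=0$, where it is a diffeomorphism in $p\neq0$. It can thus be inverted smoothly for small $\eta$. Since short geodesics minimize, $\varrho_G(y,Y(\eta))=\eta G(y,p)$.

Next, we put
\begin{align*}
H_i(x,p):=\max_{|a|\le1}\{p\cdot a-c_i(x,a)\}.
\end{align*}
This function is Lipschitz and non-negative, and it vanishes exactly where $G_i\le1$. Since the controls are separated in \eqref{eq:sde}--\eqref{eq:payoff}, the Isaacs condition holds and the theorem of Fleming and Souganidis \cite{FS89} gives the following.

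\begin{prop}\label{prop:fs}
Let $(f,g)\in\mcD$. In the game with $|\alpha|\le n$ and $|\beta|\le m$, the two Elliott--Kalton values coincide. Their common value $v^{n,m}$ is the unique bounded, uniformly continuous viscosity solution to
\begin{align}\label{eq:pen}
-\partial_tv-\mcL v-f-nH_1(x,Dv)+mH_2(x,Dv)=0,\qquad v(T,\cdot)=g,
\end{align}
and \eqref{eq:pen} satisfies comparison in this class.
\end{prop}

In particular, $v^{n,m}$ is non-decreasing in $n$ and non-increasing in $m$.

\begin{rem}\label{rem:sym}
Interchanging the players amounts to replacing $(v,f,g)$ by $(-v,-f,-g)$ and the pair $(G_1,G_2)$ by $(G_2(x,-p),G_1(x,-p))$. The new bracket is $B(x,-p)$. The reflection $(x,p)\mapsto(x,-p)$ maps the old tie set and the old inclusion \eqref{eq:inclusion} to the new ones. Hence Assumption~\ref{ass:nt} and the condition that $B\ge0$ on $\Sigma$ are both symmetric in the players.
\end{rem}

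\begin{lem}\label{lem:B}
Suppose that $B\ge0$ on $\Sigma$ and that Assumption~\ref{ass:nt} holds. Then for each $R>0$ there is a $C_R>0$ such that
\begin{align}\label{eq:Blower}
B(x,p)\ge-C_R|G_1(x,p)-G_2(x,p)|\qquad\text{for }|x|\le R,\ p\ne0 .
\end{align}
\end{lem}

\noindent\emph{Proof.} The differential of $G_1-G_2$ does not vanish on $\Sigma$. Otherwise $\vec G_1=\vec G_2$ at some point of $\Sigma$, and the constant curve at this point solves \eqref{eq:inclusion}. On compact subsets of $\{p\neq0\}$, the distance to the cone $\{G_1=G_2\}$ is therefore at most a constant times $|G_1-G_2|$ wherever the latter is small. The function $B$ is locally Lipschitz and non-negative on this cone. This gives \eqref{eq:Blower} for $|p|=1$, and both sides are homogeneous of degree one in $p$.\qed

\section{A game of singular control}\label{sec:game}
Fix an initial point $(t,x)$. A \emph{singular control} is a pair $(A,\zeta)$ with the following properties. The process $A$ is adapted, right-continuous and non-decreasing on $[t,T]$, with $A_{t-}=0$ and $\E[A_T]<\infty$. The random path $\zeta:[0,A_T]\to\R^d$ starts at $0$ and is parametrized by arc length, and $\zeta(\cdot\wedge A_s)$ is $\mathcal F_s$-measurable. The total push up to time $s$ is $\zeta(A_s)$.

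When Player 2 uses $(A,\zeta)$ against a bounded rate $\alpha$, the state is $X_s=Y_s-\zeta(A_s)$, where
\begin{align*}
Y_s=x+\int_t^s\big(b(r,X_r)+\alpha_r\big)dr+\int_t^s\sigma(r,X_r)dW_r .
\end{align*}
In \eqref{eq:payoff}, the term $\int_t^T c_2(X_s,\beta_s)ds$ is replaced by
\begin{align}\label{eq:singcost}
\int_0^{A_T}c_2\big(Y_{\theta(a)}-\zeta(a),\zeta'(a)\big)da,\qquad \theta(a):=\inf\{s\ge t:A_s\ge a\}.
\end{align}
Jumps are thus charged along the path that they follow. For absolutely continuous controls we recover \eqref{eq:sde}--\eqref{eq:payoff}.

A \emph{strategy} for Player 1 is a non-anticipative map from singular controls to rates $\alpha$ satisfying $|\alpha|\le n$, where $n$ may depend on the strategy. We denote the set of these by $\mathcal A$. The set $\mathcal B$ of strategies for Player 2 is defined symmetrically.

\begin{thm}\label{thm:main}
Let $V^\pm$ be given by \eqref{eq:values}, and let $\Sigma$ and $B$ be given by \eqref{eq:bracket}.
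\begin{enumerate}[i)]
\item Suppose that $B\ge0$ on $\Sigma$ and that Assumption~\ref{ass:nt} holds. Then $V^-=V^+=:v$ for every $(f,g)\in\mcD$, and $v^{n,m}\to v$ uniformly as $n\wedge m\to\infty$. Among the continuous functions that vanish at infinity, $v$ is the unique viscosity solution to \eqref{eq:vi} and also the unique viscosity solution to \eqref{eq:vi2}.
\item Suppose that $B(x_0,p_0)<0$ for some $(x_0,p_0)\in\Sigma$. Then there are $(f,g)\in\mcD$ and $h\in(0,T)$ such that
\begin{align*}
V^+(t,x_0)-V^-(t,x_0)\ge2(T-t)\qquad\text{for all }t\in[T-h,T].
\end{align*}
\item With no condition on $\Sigma$ or $B$, we have for every $(f,g)\in\mcD$ that
\begin{align*}
V^-(t,x)=\sup_{\alpha\in\mathcal A}\inf_{(A,\zeta)}J\big(t,x;\alpha[A,\zeta],(A,\zeta)\big),\qquad
V^+(t,x)=\inf_{\beta\in\mathcal B}\sup_{(A,\zeta)}J\big(t,x;(A,\zeta),\beta[A,\zeta]\big).
\end{align*}
\end{enumerate}
\end{thm}

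In two broad situations the non-trapping condition is automatic.

\begin{cor}\label{cor:iff}
Suppose that either
\begin{enumerate}[a)]
\item $d\ge1$ and $B$ has no zeros on $\Sigma$, or
\item $d=2$ and $D_pG_1\ne D_pG_2$ at every point of $\Sigma$.
\end{enumerate}
Then the game has a value for all $(f,g)\in\mcD$ if and only if $B\ge0$ on $\Sigma$.
\end{cor}

\noindent\emph{Proof.} We verify Assumption~\ref{ass:nt}. Along any solution to \eqref{eq:inclusion}, the derivative of $G_1+G_2$ equals $B$. Hence $B$ vanishes along a solution that stays in $\Sigma$, which settles a).

In case b), the vectors $n_i:=D_pG_i$ are linearly independent on $\Sigma$, since they are distinct and $p\cdot n_i=1$. If $\Sigma\neq\emptyset$, its projection to the $x$-plane is a proper local diffeomorphism, and hence a trivial covering. A solution to \eqref{eq:inclusion} in $\Sigma$ therefore stays on the graph of a smooth map $x\mapsto p(x)$. On this graph we regard $n_1$ and $n_2$ as vector fields on $\R^2$.

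Let $\omega$ be the one-form with $\omega(n_1)=1$ and $\omega(n_2)=-1$. The $x$-component of the solution satisfies $\omega(\dot x)=1$, and the kernel of $\omega$ is spanned by the nowhere vanishing field $n_1+n_2$. Suppose that $x(\cdot)$ is bounded, with accumulation point $\bar x$. In a flow box around $\bar x$, a first integral of $n_1+n_2$ increases along $x(\cdot)$ at a rate bounded from below. So $x(\cdot)$ crosses the orbit through $\bar x$ infinitely often. Smoothing the arc between two crossings gives a $C^1$ transversal that meets one orbit twice. By Poincar\'e--Bendixson theory, this is impossible for a planar vector field without zeros (see \cite{HaefligerReeb57}).\qed

\begin{exa}
Let $d\ge2$ and let both players pay $\pi(x)|\xi|+e\cdot\xi$ for an infinitesimal displacement $\xi$. Here $e\in\R^d\setminus\{0\}$, and $\pi$ is smooth, bounded and Lipschitz with $\inf\pi>|e|$. With the signs in \eqref{eq:sde}, this means that
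\[
c_1(x,a)=\pi(x)|a|+e\cdot a,\qquad c_2(x,a)=\pi(x)|a|-e\cdot a .
\]
The constraints $G_i\le1$ read $h_i\le0$, where $h_1:=|p-e|-\pi(x)$ and $h_2:=|p+e|-\pi(x)$. There are ties above every $x$, and they satisfy $p\cdot e=0$. On $\Sigma$, each $\vec G_i$ is a positive multiple of $\vec h_i$, and
\begin{align*}
\{h_1,h_2\}=2\,e\cdot D\pi/\pi,\qquad e\cdot D_ph_1=-e\cdot D_ph_2=-|e|^2/\pi .
\end{align*}
By the second identity, $e\cdot x$ decreases at a definite rate along any bounded solution to \eqref{eq:inclusion} in $\Sigma$, so Assumption~\ref{ass:nt} holds. Thus \emph{the game has a value for all admissible payoffs if and only if $e\cdot D\pi\ge0$ on $\R^d$}. At a tie both players move the state against $e$. The value is lost when this raises the price for the player who moves second.
\end{exa}

\begin{rem}
If both costs are even in $a$, as for two Riemannian metrics, then $B(x,-p)=-B(x,p)$. The criterion then reads $B=0$ on $\Sigma$. It is therefore essential that Theorem~\ref{thm:main}.i) allows the bracket to vanish.
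\end{rem}

\begin{rem}
Assumption~\ref{ass:nt} cannot be dropped. If $c_1=c_2$, then $B\equiv0$ and $v^{n,m}$ depends only on $n-m$, so that $V^-\le v^{0,0}\le V^+$. If there is a value, then $v^{0,0}(t,\cdot)\in\Lip(G_1)$ by Lemma~\ref{lem:first} below. For $g=0$, this fails for large multiples of any $f\not\equiv0$, since $v^{0,0}$ is linear in $f$. We do not claim that Assumption~\ref{ass:nt} is necessary. Apart from this example, the case where $B\ge0$ on $\Sigma$ and trapped curves exist is not decided here.
\end{rem}

\subsection{Some preliminary estimates}
\begin{lem}\label{lem:barrier}
Let $(f,g)\in\mcD$. For each $\eps>0$ there are constants $C_\eps$ and $R_\eps$, independent of $n$ and $m$, such that
\begin{align*}
|v^{n,m}(t,x)-g(x)|\le\eps+C_\eps(T-t)\quad\text{for all }x,\qquad |v^{n,m}(t,x)|\le\eps\quad\text{for }|x|\ge R_\eps .
\end{align*}
\end{lem}

\noindent\emph{Proof.} For $\delta>0$, the function $(g-\delta)^+-(g+\delta)^-$ has compact support and belongs to $\Lip(G_1)\cap\Lip(G_2)$. We multiply it by $1-\delta$ and mollify. For small $\delta$ this gives a $g_\eps\in C_c^\infty$ with $|g_\eps-g|\le\eps/2$ and $H_i(x,Dg_\eps)=0$ for $i=1,2$. With $C_\eps:=\sup|\mcL g_\eps|+\sup|f|$, the functions $g_\eps\pm(\eps/2+C_\eps(T-t))$ are a supersolution and a subsolution to \eqref{eq:pen}. This gives the first estimate.

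For $R\ge1$, let $\chi_R(x):=(1+|x|^2/R^2)^{-1/2}$. Then $|D\chi_R|\le1/R$ and $|\mcL\chi_R|\le C\chi_R$, with $C$ independent of $R$. Put $M:=2(\sup|f|+\sup|g|)$. Given $\delta>0$, we take $R$ so large that $|f|,|g|\le\delta+M\chi_R$ and $Me^{(C+1)T}\le\kappa R$. The functions $\pm e^{(C+1)(T-t)}(\delta+M\chi_R)$ have gradients of norm at most $\kappa$, on which $H_1$ and $H_2$ vanish. They are a supersolution and a subsolution to \eqref{eq:pen}, and the second estimate follows.\qed

\section{Viscosity properties of the upper and lower values}\label{sec:visc}
In this section we prove Theorem~\ref{thm:main}.i). We construct a reduced subsolution $\bar v\ge V^+$. By symmetry there is a reduced supersolution $\underline v\le V^-$, and comparison then closes the gap.

\subsection{The upper bound}
Fix $(f,g)\in\mcD$ and let $w^m:=\sup_nv^{n,m}$. We denote the u.s.c.~envelope of $w^m$ by $\bar w^m$ and put $\bar v:=\inf_m\bar w^m$. Then $\bar v$ is u.s.c.~and $V^+\le\bar v$. By Lemma~\ref{lem:barrier}, $\bar v$ is bounded, vanishes at infinity and equals $g$ at $t=T$. The next lemma needs no condition on $\Sigma$ or $B$.

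\begin{lem}\label{lem:first}
For $0<t<T$, the functions $V^+(t,\cdot)$ and $\bar v(t,\cdot)$ belong to $\Lip(G_1)$. If a smooth $\varphi$ touches $\bar v$ from above at $(t,x)$ and $G_1(x,D\varphi)<1$ there, then
\begin{align}\label{eq:subprop}
G_2(x,D\varphi)\le1\qquad\text{and}\qquad-\partial_t\varphi-\mcL\varphi-f\le0\quad\text{at }(t,x).
\end{align}
\end{lem}

\noindent\emph{Proof.} We use the stability of strict extrema under half-relaxed limits \cite[Section 6]{CIL}. Since $v^{n,m}$ is continuous and non-decreasing in $n$, its lower and upper half-relaxed limits as $n\to\infty$ are $w^m$ and $\bar w^m$.

Let $\varphi$ touch $w^m$ strictly from below at $(t,x)$. Along a subsequence, $v^{n,m}-\varphi$ has local minima at points that converge to $(t,x)$. By \eqref{eq:pen}, $nH_1(\cdot,D\varphi)$ is bounded along these points, so $G_1(x,D\varphi(t,x))\le1$. Remark~\ref{rem:slice} and Proposition~\ref{prop:finsler}.iii) give
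\begin{align*}
w^m(t,x)-w^m(t,y)\le\varrho_1(y,x).
\end{align*}
This inequality is inherited by $V^+=\inf_mw^m$, by $\bar w^m$ and by $\bar v$.

Now let $\varphi$ touch $\bar w^m$ strictly from above at a point where $G_1(x,D\varphi)<1$. The term $nH_1$ vanishes at the approximating maximum points, and we obtain
\begin{align*}
-\partial_t\varphi-\mcL\varphi-f+mH_2(x,D\varphi)\le0 .
\end{align*}
The u.s.c.~functions $\bar w^m$ decrease to $\bar v$, which is therefore their upper half-relaxed limit. The condition $G_1<1$ is open and $H_2\ge0$, so a second passage to the limit gives \eqref{eq:subprop}.\qed

\subsection{The second constraint}
Lemma~\ref{lem:first} gives the constraint of Player 2 only where Player 1 is inactive. The sign of the bracket lets us carry it backwards along the paths of Player 1.

\begin{lem}\label{lem:second}
Suppose that $B\ge0$ on $\Sigma$ and that Assumption~\ref{ass:nt} holds. Let $w\in\Lip(G_1)$ be bounded and satisfy
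\begin{align}\label{eq:impl}
p\in D^+w(x)\ \text{ and }\ G_1(x,p)<1\quad\Longrightarrow\quad G_2(x,p)\le1 .
\end{align}
Then $w\in\Lip(G_2)$.
\end{lem}

\noindent\emph{Proof.} For $\lambda\in(1/2,1)$, let
\[
w_\lambda(y):=\max_x\{w(x)-\lambda\varrho_1(y,x)\}.
\]
Every maximizer satisfies $\varrho_1(y,x)\le\ell_0:=4\sup|w|$. As $w\in\Lip(G_1)$, it follows that $w\le w_\lambda\le w+(1-\lambda)\ell_0$. By the triangle inequality, $w_\lambda/\lambda\in\Lip(G_1)$.

Let $w_\lambda$ be differentiable at $y$, with $|y|\le R$, and let $x$ be a maximizer. If $x=y$, then $w_\lambda$ touches $w$ from above at $y$ and $G_1(y,Dw_\lambda(y))\le\lambda$. Hence $G_2(y,Dw_\lambda(y))\le1$ by \eqref{eq:impl}.

If $x\ne y$, let $(\gamma,q):[0,\ell]\to\{G_1=1\}$ be the integral curve of $\vec G_1$ in Proposition~\ref{prop:finsler}.i). The superdifferential property gives
\begin{align*}
Dw_\lambda(y)=\lambda q(0)\qquad\text{and}\qquad\lambda q(\ell)\in D^+w(x).
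\end{align*}
Put $k(s):=G_2(\gamma(s),q(s))-1$. By \eqref{eq:impl} we have $k(\ell)\le1/\lambda-1$. By Lemma~\ref{lem:B} we have $k'=B(\gamma,q)\ge-C|k|$, with $C:=C_{R+\ell_0/\kappa}$. Gronwall's inequality, applied backwards from $\ell$, yields $k(0)\le e^{C\ell_0}(1/\lambda-1)$.

In both cases $G_2(y,Dw_\lambda(y))\le1+e^{C\ell_0}(1-\lambda)$. As $\lambda\to1$, the gradients $Dw_\lambda$ converge weakly-$*$ to $Dw$. Since $G_2$ is convex in $p$, we get $G_2(y,Dw(y))\le1$ for a.e.~$|y|\le R$, and $R$ is arbitrary.\qed

\subsection{Existence of the value}
\noindent\emph{Proof of Theorem~\ref{thm:main}.i).} By Lemma~\ref{lem:first} and Remark~\ref{rem:slice}, each function $\bar v(t,\cdot)$ with $0<t<T$ satisfies \eqref{eq:impl}. Lemma~\ref{lem:second} then shows that $\bar v$ is a reduced subsolution.

Let $\underline w^n$ be the l.s.c.~envelope of $\inf_mv^{n,m}$ and put $\underline v:=\sup_n\underline w^n$. By Remark~\ref{rem:sym}, $\underline v$ is a reduced supersolution. Proposition~\ref{prop:comp} gives the last inequality in
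\begin{align*}
\underline v\le V^-\le V^+\le\bar v\le\underline v .
\end{align*}
Hence the four functions agree, and their common value $v$ is continuous. We have $\underline w^n\le v^{n,m}\le\bar w^m$, and by Dini's theorem both bounds converge to $v$ locally uniformly. Lemma~\ref{lem:barrier} makes the convergence uniform.

The function $v$ is both a reduced subsolution and a reduced supersolution. By Proposition~\ref{prop:finsler}.iii), every test function satisfies $G_1\le1$ and $G_2\le1$ at its point of contact with $v$. These facts together say that $v$ solves \eqref{eq:vi} and \eqref{eq:vi2}.

Conversely, let $w$ be a continuous solution to \eqref{eq:vi} that vanishes at infinity. Its supersolution property gives the inequality in Definition~\ref{def:reduced}.b) and, by Remark~\ref{rem:slice}, that $w(t,\cdot)\in\Lip(G_1)$. Its subsolution property gives \eqref{eq:subprop} whenever $G_1(x,D\varphi)<1$. Thus $w(t,\cdot)\in\Lip(G_2)$ by Lemma~\ref{lem:second}. So $w$ is a reduced subsolution and a reduced supersolution, and $w=v$ by Proposition~\ref{prop:comp}. Uniqueness for \eqref{eq:vi2} follows from Remark~\ref{rem:sym}.\qed

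\section{Games without a value}\label{sec:novalue}
We now prove Theorem~\ref{thm:main}.ii). Let $(x_0,p_0)\in\Sigma$ satisfy $B_0:=B(x_0,p_0)<0$. Put $n_i:=D_pG_i(x_0,p_0)$, so that $p_0\cdot n_i=1$. We construct a terminal payoff for which each player can leave $x_0$ at no loss, towards a place where the opponent does not wish to act.\\

\textbf{Step 1:} \emph{A local terminal payoff.} The hyperplane $\{p_0\cdot(x-x_0)=0\}$ is transversal to $n_2$. For each $K>0$, the method of characteristics therefore gives a smooth solution $g_2$ to $G_2(x,Dg_2)=1$ near $x_0$, with $Dg_2(x_0)=p_0$ and $g_2=K|x-x_0|^2/2$ on the hyperplane. Let $S:=D^2g_2(x_0)$. Differentiating the equation gives $Sn_2=-D_xG_2(x_0,p_0)$, which does not depend on $K$.

Set $k(x):=G_1(x,Dg_2(x))-1$. Then $k(x_0)=0$ and $Dk(x_0)=D_xG_1(x_0,p_0)+Sn_1$, so that
\begin{align*}
Dk(x_0)\cdot n_2=-B_0>0 .
\end{align*}
The vector $n_1-n_2$ is tangent to the hyperplane. Hence $Dk(x_0)\cdot n_1$ is the sum of $K|n_1-n_2|^2$ and a term that does not depend on $K$. We can thus fix $K$ such that $Dk(x_0)\cdot n_1>0$. If $n_1=n_2$, any $K$ will do.

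Near $x_0$, the set $\Gamma:=\{k=0\}$ is a smooth hypersurface transversal to $n_1$. Let $g_1$ be the smooth local solution to $G_1(x,Dg_1)=1$ with $g_1=g_2$ and $Dg_1=Dg_2$ on $\Gamma$. The function $G_2(x,Dg_1(x))-1$ vanishes on $\Gamma$, and its derivative along $n_1$ at $x_0$ is $B_0<0$. It is therefore negative on $\{k>0\}$ near $x_0$.

We put $g:=g_1$ on $\{k\ge0\}$ and $g:=g_2$ on $\{k\le0\}$. This defines a $C^1$ function near $x_0$, with $g(x_0)=0$ and
\begin{align}\label{eq:faces}
G_2(x,Dg)<1=G_1(x,Dg)\ \text{ on }\{k>0\},\qquad G_1(x,Dg)<1=G_2(x,Dg)\ \text{ on }\{k<0\}.
\end{align}

\textbf{Step 2:} \emph{Extension.} Let $\varrho_0$ be the distance associated with the continuous norm $\max\{G_1,G_2\}$. On a sufficiently small closed ball $N$ around $x_0$ we have $g(x)-g(y)\le\varrho_0(y,x)$, since paths that leave the domain of $g$ are too long to matter. The function $x\mapsto\min_{y\in N}\{g(y)+\varrho_0(y,x)\}$ extends $g|_N$ and belongs to $\Lip(G_1)\cap\Lip(G_2)$. We truncate it from above and below by $\pm(1-\kappa|x-x_0|)^+$. The result, still denoted by $g$, has compact support, belongs to $\Lip(G_1)\cap\Lip(G_2)$ and is unchanged near $x_0$.

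Starting from $x_0$, follow the field $D_pG_1(x,Dg_1)$ for a short time $\ell$ and call the end point $x_+$. Likewise, let $x_-$ be reached by following $-D_pG_2(x,Dg_2)$ for the time $\ell$. Since $p\cdot D_pG_i=c_i(x,D_pG_i)=1$ on $\{G_i=1\}$, we have
\begin{align}\label{eq:points}
\pm k(x_\pm)>0,\qquad g(x_\pm)=\pm\ell,\qquad\varrho_1(x_0,x_+)\le\ell,\qquad\varrho_2(x_-,x_0)\le\ell .
\end{align}

\textbf{Step 3:} \emph{The running payoff.} Let $U_\pm(x):=g(x)\mp|x-x_\pm|^2$. By \eqref{eq:faces}, there are disjoint closed balls $N_\pm$ of radius $r$ around $x_\pm$ on which $U_\pm$ is smooth and
\begin{align*}
H_2(x,DU_+)=0\ \text{ on }N_+,\qquad H_1(x,DU_-)=0\ \text{ on }N_- .
\end{align*}
Choose $f\in C_c^\infty(\R^d)$ such that $\pm f\ge1+\sup_{[0,T]\times N_\pm}|\mcL U_\pm|$ on $N_\pm$. For all $n$ and $m$, the function $U_++(T-t)$ is then a classical subsolution to \eqref{eq:pen} in $N_+$, and $U_--(T-t)$ is a classical supersolution in $N_-$.

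On $\partial N_\pm$ we have $U_\pm=g\mp r^2$. We apply Lemma~\ref{lem:barrier} with $\eps=r^2/2$. It provides an $h\in(0,T)$, independent of $n$ and $m$, such that the two functions lie below and above $v^{n,m}$, respectively, on the parabolic boundaries of $[T-h,T]\times N_\pm$. The maximum principle gives
\begin{align*}
v^{n,m}(t,x_+)\ge\ell+(T-t),\qquad v^{n,m}(t,x_-)\le-\ell-(T-t)\qquad\text{for }t\in[T-h,T].
\end{align*}
By Lemma~\ref{lem:first} and Remark~\ref{rem:sym}, $V^+(t,\cdot)\in\Lip(G_1)$ and $V^-(t,\cdot)\in\Lip(G_2)$. In view of \eqref{eq:points},
\begin{align*}
V^+(t,x_0)\ge V^+(t,x_+)-\ell\ge T-t,\qquad V^-(t,x_0)\le V^-(t,x_-)+\ell\le-(T-t),
\end{align*}
which proves Theorem~\ref{thm:main}.ii).\qed

\section{Guarantees against singular controls}\label{sec:singular}
It remains to prove Theorem~\ref{thm:main}.iii), and by symmetry we only consider $V^-$. A strategy bounded by $n$ restricts to an Elliott--Kalton strategy in each game with bounds $(n,m)$. It therefore guarantees at most $\inf_mv^{n,m}\le V^-$.

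For the converse, fix $n$ and $\eps>0$. Let $L$ and $m$ be large numbers, to be chosen in this order. Player 1 will respond to a slowed-down copy of the opponent's control. Given $(A,\zeta)$, put
\begin{align*}
\tilde A_s:=\min\Big\{m(s-t),\ \inf_{t\le r\le s}\big(A_r\wedge L+m(s-r)\big)\Big\},\qquad\tilde\beta_s:=\frac{d}{ds}\zeta(\tilde A_s).
\end{align*}
The process $\tilde A$ is adapted, non-decreasing and $m$-Lipschitz, so $\tilde\beta$ has a progressively measurable version bounded by $m$. With $A_s:=0$ for $s<t$, we have
\begin{align}\label{eq:lag}
A_{s-L/m}\wedge L\le\tilde A_s\le A_s\wedge L,\qquad\text{and hence}\qquad\int_t^T(A_s\wedge L-\tilde A_s)ds\le L^2/m .
\end{align}
Let $\alpha$ be the response to $\tilde\beta$ of an $\eps$-optimal strategy in the game with bounds $(n,m)$. This defines an element of $\mathcal A$.

We play $\alpha$ against the three controls $(A,\zeta)$, $(A\wedge L,\zeta)$ and $\tilde\beta$. We denote the resulting random payoffs by $\Pi$, $\Pi^L$ and $\tilde\Pi$, and the continuous parts of the states by $Y$, $Y^L$ and $\tilde Y$. By the choice of $\alpha$, we have $\E[\tilde\Pi]\ge v^{n,m}(t,x)-\eps$.

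The standard SDE estimate and \eqref{eq:lag} give $\E[\sup_s|Y^L_s-\tilde Y_s|^2]\le CL^3/m$. The coefficients of $\tilde Y$ are bounded independently of $m$. Consequently,
\begin{align*}
\omega:=\sup_{|s-s'|\le L/m}|Y^L_s-\tilde Y_{s'}|
\end{align*}
tends to $0$ in $L^1$ as $m\to\infty$, uniformly over $(A,\zeta)$.

By \eqref{eq:lag}, each level $a\le\tilde A_T$ is reached by $\tilde A$ at most $L/m$ later than by $A$. The levels in $(\tilde A_T,A_T\wedge L]$ are reached by $A$ no earlier than $T-L/m$. For the latter levels, the condition $g\in\Lip(G_2)$ gives
\begin{align*}
g\big(\tilde Y_T-\zeta(\tilde A_T)\big)\le g\big(\tilde Y_T-\zeta(A_T\wedge L)\big)+\int_{\tilde A_T}^{A_T\wedge L}c_2\big(\tilde Y_T-\zeta(a),\zeta'(a)\big)da .
\end{align*}
We compare the costs \eqref{eq:singcost} level by level, and use that $f$, $g$, $c_1$ and $c_2$ are Lipschitz in $x$. This yields
\begin{align*}
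\Pi^L\ge\tilde\Pi-C(1+n+L)(\omega+L^2/m).
\end{align*}

Finally, let $M_n:=\sup|g|+T\sup|f|+nT/\kappa$. Then $\E[\Pi]\ge\kappa\E[A_T]-M_n$ and $v^{n,m}\le M_n$. So we need only consider controls with $\E[A_T]\le2M_n/\kappa$, for which $\Prob(A_T>L)\le2M_n/(\kappa L)$. We have $\Pi=\Pi^L$ on $\{A_T\le L\}$ and $\Pi\ge\Pi^L-2M_n$ elsewhere. Therefore
\begin{align*}
\E[\Pi]\ge v^{n,m}(t,x)-\eps-C(1+n+L)\big(\E[\omega]+L^2/m\big)-\frac{4M_n^2}{\kappa L}.
\end{align*}
Choosing first $L$ and then $m$ large, we obtain a strategy that guarantees $\inf_mv^{n,m}(t,x)-3\eps$. Since $n$ and $\eps$ are arbitrary, the proof is complete.\qed

\appendix
\section{Comparison principle}\label{app:comp}
Throughout the appendix we suppose that $B\ge0$ on $\Sigma$ and that Assumption~\ref{ass:nt} holds. We first turn the non-trapping condition into a Lyapunov function. We then use this function to build the norm whose distance serves as a penalty.

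\begin{lem}\label{lem:escape}
For each compact $Z\subset\Sigma$ there is a $\Lambda\in C^\infty(\R^{2d})$ such that $\{G_1,\Lambda\}\ge1$ and $\{G_2,\Lambda\}\le-1$ on $Z$.
\end{lem}

\noindent\emph{Proof.} We may assume that $Z\neq\emptyset$. Let $F(z):=\conv\{\vec G_1(z),-\vec G_2(z)\}$. For small $\eps>0$, call a Lipschitz curve an $\eps$-path if $\dist(z(s),Z)\le\eps$ for all $s$ and $\dist(\dot z(s),F(z(s)))\le\eps$ for a.e.~$s$.

Suppose that for every $\eps$ there are $\eps$-paths of arbitrarily long duration. Since $F$ is continuous with compact convex values, the Arzel\`a--Ascoli theorem then gives a solution to \eqref{eq:inclusion} on $[0,\infty)$ that stays in $Z$. This is excluded, so we can fix an $\eps$ for which the durations are bounded.

Let $\tau(z)$ be the supremum of the durations of the $\eps$-paths that start at $z$, with $\tau(z):=0$ if there are none. The function $\tau$ is bounded, and it is u.s.c.~by the same compactness argument. By uniform continuity of $F$, there is an $r>0$ with the following property. If $z_0\in Z$, $\xi\in F(z_0)$ and $|z-z_0|\le r$, then $s\mapsto z+s\xi$ is an $\eps$-path on $[0,r]$. Concatenating paths gives
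\[
\tau(z+s\xi)\le\tau(z)-s\qquad\text{for }0\le s\le r .
\]
Let $\Lambda$ be the convolution of $-\tau$ with a mollifier supported in the ball of radius $r$. Then the derivative of $\Lambda$ at $z_0$ in any direction $\xi\in F(z_0)$ is at least $1$.\qed

\begin{lem}\label{lem:norm}
For each $R>0$ there is a Finsler norm $G$ such that, for $|x|\le R$ and $p\ne0$,
\begin{align}\label{eq:signs}
\{G_1,G\}\ge0\ \text{ where }G_1\ge G_2,\qquad\{G_2,G\}\le0\ \text{ where }G_1\le G_2,
\end{align}
and both inequalities are strict where $G_1=G_2$.
\end{lem}

\noindent\emph{Proof.} We use a regularized maximum of $G_1$ and $G_2$, with a smoothing width that grows with the Lyapunov function.\\

\textbf{Step 1:} \emph{The width.} Let $Z:=\{(x,p)\in\Sigma:|x|\le R,\ B(x,p)=0\}$. Take $\Lambda$ from Lemma~\ref{lem:escape} and $C_R$ from Lemma~\ref{lem:B}, and define
\begin{align*}
\Theta(x,p):=G_1(x,p)\exp\Big((C_R+1)\,\Lambda\big(x,p/G_1(x,p)\big)\Big),\qquad a_i:=\{G_i,\log\Theta\}.
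\end{align*}
For $p\ne0$, the function $\Theta$ is smooth, positive and homogeneous of degree one in $p$, while $a_1$ and $a_2$ are homogeneous of degree zero. At points of $Z$, both $\vec G_1$ and $\vec G_2$ are tangent to $\{G_1=1\}$, and on this hypersurface $\log\Theta=(C_R+1)\Lambda$. Hence $a_1\ge C_R+1$ and $a_2\le-C_R-1$ on $Z$.

We claim that there is a $\delta_0>0$ such that, whenever $|x|\le R$ and $|G_1-G_2|\le\delta_0\Theta$,
\begin{align}\label{eq:alt}
\min\{a_1,-a_2\}>C_R\qquad\text{or}\qquad B\ge\delta_0\Theta .
\end{align}
If not, there are points of $\{G_1=1,\ |x|\le R\}$ that violate both alternatives for a sequence $\delta_0\to0$. Any accumulation point lies in $\Sigma$ and satisfies $B\le0$, so it belongs to $Z$. The first alternative holds near such a point, which is a contradiction.\\

\textbf{Step 2:} \emph{The brackets.} Let $\mu$ be a smooth, even and convex function with $\mu(s)=|s|$ for $|s|\ge1$. Then $\mu(s)\ge|s|$ for all $s$, $\mu(0)>0$ and $\mu'(0)=0$. The even function $\nu(s):=\mu(s)-s\mu'(s)$ vanishes for $|s|\ge1$ and satisfies
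\begin{align}\label{eq:nu}
s\big(1-\mu'(s)\big)\le\nu(s)\le1-\mu'(s)\qquad\text{for }0\le s\le1 .
\end{align}
The first inequality is $\mu(s)\ge s$, and the second is $\mu(s)+\mu'(s)(1-s)\le\mu(1)$. For $0<\delta\le\delta_0$, put
\begin{align*}
s:=\frac{G_1-G_2}{\delta\Theta},\qquad G:=\tfrac12\big(G_1+G_2+\delta\Theta\,\mu(s)\big).
\end{align*}
Then $G\ge\max\{G_1,G_2\}$, and $2\,dG=(1+\mu')dG_1+(1-\mu')dG_2+\delta\nu\,d\Theta$. Therefore
\begin{align*}
2\{G_1,G\}=\big(1-\mu'(s)\big)B+\delta\Theta\,\nu(s)\,a_1,\qquad-2\{G_2,G\}=\big(1+\mu'(s)\big)B-\delta\Theta\,\nu(s)\,a_2 .
\end{align*}
The first expression vanishes for $s\ge1$, so let $0\le s\le1$. Under the first alternative in \eqref{eq:alt}, we use \eqref{eq:Blower} in the form $B\ge-C_R\,\delta\Theta s$. Together with \eqref{eq:nu}, this gives
\begin{align*}
2\{G_1,G\}\ge\delta\Theta\,\nu(s)\,(a_1-C_R).
\end{align*}
Under the second alternative, \eqref{eq:nu} gives
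\begin{align*}
2\{G_1,G\}\ge\big(1-\mu'(s)\big)\,\Theta\,\big(\delta_0-\delta|a_1|\big).
\end{align*}
Take $\delta$ so small that $\delta|a_i|<\delta_0$ for $|x|\le R$ and $i=1,2$. Both lower bounds are then non-negative, and they are positive at $s=0$. For $s\le0$ we have $1+\mu'(s)=1-\mu'(|s|)$, so the same argument applies to $-2\{G_2,G\}$ with $-a_2$ in place of $a_1$.\\

\textbf{Step 3:} \emph{Convexity.} The map $(r,w)\mapsto w\mu(r/w)$ is convex on $\{w>0\}$. Hence
\begin{align*}
2D_p^2G\ge(1+\mu')D_p^2G_1+(1-\mu')D_p^2G_2+\delta\nu\,D_p^2\Theta .
\end{align*}
By homogeneity, all four Hessians annihilate $p$. Those of $G_1$ and $G_2$ are positive definite on $p^\perp$, while $|\mu'|\le1$ and $0\le\nu\le1$. For small $\delta$, the matrix $D_p^2G$ is thus positive definite on $p^\perp$ whenever $|x|\le R+1$. As $p\cdot D_pG=G>0$, the matrix
\[
D_p^2(G^2)=2GD_p^2G+2D_pG\otimes D_pG
\]
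is positive definite there. Finally, we replace $G^2$ by $\chi G^2+(1-\chi)G_1^2$, where $\chi(x)$ is a smooth cut-off equal to $1$ near $\{|x|\le R\}$ and to $0$ for $|x|\ge R+1$. This gives a Finsler norm on the whole space.\qed

\begin{prop}\label{prop:comp}
If $u$ is a reduced subsolution and $v$ is a reduced supersolution, then $u\le v$.
\end{prop}

\noindent\emph{Proof.} Suppose not. Then there is an $\eps>0$ such that
\begin{align*}
M:=\sup_{(t,x)}\{u(t,x)-v(t,x)-\eps/t\}>0 .
\end{align*}
Choose $R>1$ such that $u-v<M/2$ for $|x|\ge R-1$, and let $G$ be the norm in Lemma~\ref{lem:norm}. Put $r:=(G_1-G_2)/G$, which is homogeneous of degree zero in $p$. By compactness, there is an $r_0>0$ such that
\begin{align}\label{eq:strict}
\{G_1,G\}>0>\{G_2,G\}\qquad\text{for }|x|\le R,\ |r|\le3r_0 .
\end{align}

\textbf{Step 1:} \emph{Doubling of variables.} Let $\phi$ be a smooth, convex and superlinear function on $[0,\infty)$ that vanishes on $[0,1]$. For small $\eta>0$, we define
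\begin{align*}
\psi(x,y):=\eta\,\phi\big(\varrho_G(y,x)/\eta\big),\qquad\Phi(t,x,y):=u(t,x)-v(t,y)-\psi(x,y)-\eps/t .
\end{align*}
Since $u$ is $\kappa^{-1}$-Lipschitz in $x$,
\begin{align*}
\Phi(t,x,y)\le\Phi(t,y,y)+\kappa^{-1}|x-y|-\psi(x,y).
\end{align*}
By superlinearity, there is a $C_0$ independent of $\eta$ such that $\Phi(t,x,y)<\Phi(t,y,y)$ when $|x-y|>C_0\eta$. If instead $|x-y|\le C_0\eta$ and $\Phi(t,x,y)\ge3M/4$, then $\Phi(t,y,y)>M/2$ for small $\eta$. This forces $|y|<R-1$ and $t<T$, and it keeps $t$ away from $0$. As $\Phi$ is u.s.c.~and $\sup\Phi\ge M$, its set $S$ of maximum points is a non-empty compact subset of
\begin{align*}
O:=\{(t,x,y):\ 0<t<T,\ |y|<R-1,\ |x-y|<2C_0\eta\}.
\end{align*}
By Proposition~\ref{prop:finsler}.ii), and because $\phi=0$ on $[0,1]$, we can write
\begin{align}\label{eq:Psi}
\psi(x,y)=\eta\,\Psi_\eta\big(y,(x-y)/\eta\big)\quad\text{on }O,
\end{align}
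where $\Psi_\eta$ is smooth and bounded in $C^2$, uniformly for small $\eta$.\\

\textbf{Step 2:} \emph{Transport of the constraints.} On $O$, write
\[
P:=D_x\psi,\qquad Q:=-D_y\psi,\qquad k:=\phi'\big(\varrho_G(y,x)/\eta\big).
\]
If $k=0$, then $P=Q=0$. If $k>0$, Proposition~\ref{prop:finsler}.i) gives $Q=kq(0)$ and $P=kq(\ell)$, where $(\gamma,q)$ is an integral curve of $\vec G$ from $y$ to $x$ with $0<\ell\le C\eta$. For small $\eta$, this curve stays above $\{|x|\le R\}$ and $r$ varies by less than $r_0$ along it. The derivative of $G_i$ along the curve is $-\{G_i,G\}$. On the open set $\{k>0\}$, the inequalities \eqref{eq:signs} and \eqref{eq:strict} therefore yield
\begin{alignat}{3}
|r(y,Q)|&\le2r_0&\quad\Longrightarrow\quad&G_1(x,P)<G_1(y,Q)&\ \text{ and }\ &G_2(y,Q)<G_2(x,P),\label{eq:a}\\
r(y,Q)&>r_0&\quad\Longrightarrow\quad&G_1(x,P)\le G_1(y,Q)&\ \text{ and }\ &G_2(y,Q)<G_1(y,Q),\label{eq:b}\\
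r(y,Q)&<-r_0&\quad\Longrightarrow\quad&G_2(y,Q)\le G_2(x,P)&\ \text{ and }\ &G_1(x,P)<G_2(x,P).\label{eq:c}
\end{alignat}

\textbf{Step 3:} \emph{A maximum point where both players are inactive.} We claim that there are numbers $\lambda_1,\lambda_2\in[1,1+\eta]$ and a local maximum point in $O$ of
\begin{align*}
\Phi_\lambda(t,x,y):=\lambda_1u(t,x)-\lambda_2v(t,y)-\psi(x,y)-\eps/t
\end{align*}
at which
\begin{align}\label{eq:good}
G_1(x,P/\lambda_1)<1\qquad\text{and}\qquad G_2(y,Q/\lambda_2)<1 .
\end{align}
At every local maximum point of $\Phi_\lambda$ in $O$, we have $P/\lambda_1\in D^+u(t,\cdot)(x)$ and $Q/\lambda_2\in D^-v(t,\cdot)(y)$. Proposition~\ref{prop:finsler}.iii) then gives
\begin{align}\label{eq:weak}
G_i(x,P)\le\lambda_1\quad\text{and}\quad G_i(y,Q)\le\lambda_2\qquad\text{for }i=1,2 .
\end{align}
If $S$ contains a point with $k=0$, or a point covered by \eqref{eq:a}, the claim follows with $\lambda_1=\lambda_2=1$.

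Otherwise, $r(y,Q)$ is continuous on $S$, and $S$ is the union of the disjoint compact sets $S_\pm:=S\cap\{\pm r(y,Q)\ge2r_0\}$. Suppose that $S_+\ne\emptyset$. Let $N$ be a compact neighborhood of $S_+$ contained in the open set $O\cap\{k>0,\ r(y,Q)>r_0\}$. The boundary of $N$ does not meet $S$, so $\max_{\partial N}\Phi<\max\Phi$. Take $\lambda_2=1$ and $\lambda_1>1$ close to $1$. Since $u$ is bounded, $\Phi_\lambda$ attains its maximum over $N$ at an interior point. At this point, \eqref{eq:b} and \eqref{eq:weak} give
\begin{align*}
G_1(x,P)\le G_1(y,Q)\le1<\lambda_1\qquad\text{and}\qquad G_2(y,Q)<G_1(y,Q)\le1,
\end{align*}
which is \eqref{eq:good}. If $S_+=\emptyset$, we argue in the same way near $S_-$, with $\lambda_1=1<\lambda_2$ and with \eqref{eq:c} in place of \eqref{eq:b}.\\

\textbf{Step 4:} \emph{The contradiction.} Let $(\hat t,\hat x,\hat y)$ be the point found in Step 3. For $j\ge1$, consider the function of $(t,t',x,y)$ given by
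\begin{align*}
\lambda_1u(t,x)-\lambda_2v(t',y)-\psi(x,y)-\eps/t-j(t-t')^2-|t-\hat t|^4-|x-\hat x|^4-|y-\hat y|^4 .
\end{align*}
As $j\to\infty$, it has local maximum points that converge to $(\hat t,\hat t,\hat x,\hat y)$. For large $j$, the spatial gradients of the penalty at these points still satisfy \eqref{eq:good}. These conditions are open, so the inequalities of Definition~\ref{def:reduced} hold for the limiting jets at these points.

We apply the theorem on sums \cite[Theorem 3.2]{CIL} in the variables $(t,x)$ and $(t',y)$. It provides limiting jets of $\lambda_1u$ and $\lambda_2v$ whose second-order parts $M_1$ and $M_2$ satisfy $\mathrm{diag}(M_1,-M_2)\le M_0+\iota M_0^2$. Here $M_0$ is the Hessian of the penalty and $\iota>0$ is arbitrary. Let $\sigma_l$ be the $l$-th column of $\sigma$. We evaluate the matrix inequality at the vectors $((0,\sigma_l(t,x)),(0,\sigma_l(t',y)))$ and subtract the two viscosity inequalities. Letting $\iota\to0$ and then $j\to\infty$, we obtain
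\begin{align}\label{eq:final}
\frac{\eps}{\hat t^{\,2}}\le\nabla\psi(\hat x,\hat y)\cdot\hat b+\frac12\sum_{l=1}^d\nabla^2\psi(\hat x,\hat y)\,\hat\sigma_l\cdot\hat\sigma_l+\lambda_1f(\hat t,\hat x)-\lambda_2f(\hat t,\hat y).
\end{align}
Here $\nabla$ acts on $(x,y)$, while $\hat b:=(b(\hat t,\hat x),b(\hat t,\hat y))$ and $\hat\sigma_l:=(\sigma_l(\hat t,\hat x),\sigma_l(\hat t,\hat y))$.

In the linear coordinates $(y,(x-y)/\eta)$, the vector $\hat\sigma_l$ becomes
\[
\Big(\sigma_l(\hat t,\hat y),\ \frac{\sigma_l(\hat t,\hat x)-\sigma_l(\hat t,\hat y)}{\eta}\Big).
\]
This is bounded uniformly in $\eta$, because $\sigma$ is Lipschitz and $|\hat x-\hat y|<2C_0\eta$. The same holds for $\hat b$. By \eqref{eq:Psi}, the terms of \eqref{eq:final} that involve $\psi$ are at most $C\eta$. So is the difference of the last two terms, since $f$ is bounded and Lipschitz and $\lambda_i\in[1,1+\eta]$. Thus $\eps/T^2\le C\eta$ with $C$ independent of $\eta$, which is false for small $\eta$.\qed

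\end{document}
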